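\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{When does a moving wall thermalise a gas? From Fermi acceleration to three stationary laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Independent particles in a container with moving, slightly inelastic walls settle at a finite energy. The available estimate of their temperature, $T_\infty=(mA^2/8k_B)(1+\gamma)/(1-\gamma)$, where $A$ is the wall speed and $\gamma$ the restitution coefficient, assumes a random wall phase and uncorrelated impacts. It leaves the velocity distribution undetermined. We remove both assumptions. The container performs any smooth periodic motion, in any dimension $d\ge2$, and the only noise is a fixed, arbitrarily small surface roughness that conserves the relative speed. We prove a diffusion limit as $\gamma\to1$ and find that a wall able to heat the gas produces one of exactly three stationary laws. A deforming container gives a Maxwellian with $T_\infty\propto(1-\gamma)^{-1}$. A rocking container gives a velocity density $\exp[-(V/V_*)^4]$ with $T_\infty\propto(1-\gamma)^{-1/2}$. A shaken or uniformly breathing container gives $\exp[-(V/V_*)^6]$ with $T_\infty\propto(1-\gamma)^{-1/3}$. The prefactors are Green--Kubo sums, which we evaluate for the nearly circular oval and the shaken disc. The same limit describes heating and cooling in both collision number and physical time.
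\end{abstract}

\noindent\textbf{Keywords:} Fermi acceleration; time-dependent billiards; thermalisation; Green--Kubo formula; diffusion limit; dissipation

\medskip
\noindent\textbf{Outline of the paper.}
We first sort wall motions into three classes and state the limit law, together with its consequences for the temperature and the two clocks. The proof follows in two parts, one for the frozen billiard and one for the moving wall. We end with explicit examples and with the limits of the result.

\tableofcontents

\section{Introduction: does every moving wall produce a temperature?}

Elastic impacts with a moving boundary can accelerate a particle indefinitely. A restitution coefficient $\gamma<1$ opposes this growth. Leonel \cite{Leonel2026}, building on \cite{Leonel2016}, describes the competition by a linear recurrence for $\langle V_n^2\rangle$, whose fixed point gives
\begin{equation}
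T_\infty=\frac{mA^2}{8k_B}\,\frac{1+\gamma}{1-\gamma}.
\label{eq:old}
\end{equation}
The recurrence treats the position, angle and wall phase of each impact as freshly sampled. As that paper notes, it does not establish a Maxwell--Boltzmann law, and the effects of correlations and of more realistic surfaces remain open. Information about the speed distribution has come from simulations and approximate diffusion arguments \cite{Hansen2019}.

Correlations matter most in the regime where Eq.~\eqref{eq:old} predicts a hot gas. A fast particle hits the wall many times in one period, so its successive impacts see almost the same phase, and the kicks from different parts of the wall may cancel. For elastic chaotic billiards, Jarzynski described the resulting energy diffusion \cite{Jarzynski1993}. Barnett, Cohen and Heller found that translations, rotations and dilations heat unusually slowly \cite{Barnett2000}. Batisti\'c, approximating the correlation functions by delta functions, obtained the growth laws $V\sim n^{1/4}$ and $n^{1/6}$ for such motions in place of $n^{1/2}$ \cite{Batistic2014}. The classification and the slow variable used below are his, extended to $d$ dimensions.

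Exact Maxwellian results are known when the collision partner is itself random. Examples are an inelastic tracer in a thermal gas \cite{Martin1999} and random billiards with a wall temperature \cite{Cook2012}, whose weak-scattering limits involve Laguerre operators \cite{Feres2013}. Quivering billiards make the wall motion infinitesimal and random \cite{Demers2015}. Moving walls with friction or diffuse reflection have been studied in circular geometries \cite{Burdzy2021,Pinto2026}. These works do not give the stationary state of an inelastic container in a general deterministic motion of finite amplitude.

Our question is therefore: \emph{which stationary state does a given periodic wall motion produce when all correlations between impacts are kept?} We answer it for a rough surface in the limit $\gamma\to1$. Roughness replaces the random phase of \cite{Leonel2026} as the source of noise. It carries no temperature of its own and leaves the wall motion deterministic.

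\section{From a moving boundary to three kinds of forcing}

\subsection{Collisions with a rough, inelastic wall}

Let $\Omega_t\subset\mathbb R^d$, $d\ge2$, be a bounded domain with smooth connected boundary, depending smoothly and $2\pi$-periodically on time. Smooth means $C^\infty$. Neither convexity nor chaos is assumed. The wall elements have a smooth periodic velocity $U(t,x)$ whose normal component is that of the boundary. We write $N$ for the outward normal and $r(t)=|\Omega_t|^{1/d}$. An overline on a function of $t$ denotes its period average.

The particle flies freely between impacts. At an impact its relative velocity $c=v-U$ undergoes the usual inelastic reflection,
\begin{equation}
c\longmapsto c-(1+\gamma)(c\cdot N)N,\qquad \rho=1-\gamma>0 .
\end{equation}
Then, with a fixed probability $q\in(0,1]$, the direction of $c$ is redrawn from Knudsen's cosine law while $|c|$ is kept.

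By Sard's theorem, tangential impacts have probability zero for initial data with a density. If the impact times accumulate (inelastic collapse), we discard the trajectory from that instant. We shall prove that this has vanishing probability on the relaxation time scale.

\subsection{The slow variable}

A \emph{similarity field} is an affine vector field whose matrix is a scalar plus an antisymmetric matrix. It generates translations, rotations and dilations. We extend $U$ to a smooth periodic field $X$ in $\Omega_t$ and put $\mathcal D=\partial_t+X\cdot\nabla$ and $a=\mathcal DX$. There are three classes of motion.
\begin{itemize}
\item $k=0$ (\emph{deforming}). At some time, $U$ is not the restriction of a similarity field. Any extension $X$ may be used.
\item $k=1$ (\emph{rocking}). At all times $U$ extends to a similarity field, which we take as $X$, and at some time $a$ is not a gradient. Non-uniform rigid rotation is an example.
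\item $k=2$ (\emph{shaking or breathing}). $X$ is always a similarity field, $a=\nabla\Pi$ with $\int_{\Omega_t}\Pi\,dx=0$, and $\mathcal D(r^2\Pi)\not\equiv0$. Periodic translations and uniform dilations are examples.
\end{itemize}
Set $\Pi=0$ for $k=0,1$, and define
\begin{equation}
c=v-X,\qquad e=c/|c|,\qquad Z=r^2\left(\tfrac12|c|^2+\Pi\right).
\end{equation}
Elastic reflection and rough scattering both conserve $Z$. In flight $\dot c=-(c\cdot\nabla)X-a$. For a similarity field, $c\cdot(c\cdot\nabla)X=(\dot r/r)|c|^2$. It follows that
\begin{equation}
\dot Z=r^2|c|^{2-k}\left[G+O(|c|^{-1})\right],\qquad
G=\begin{cases}
\dot r/r-e\cdot(e\cdot\nabla)X,&k=0,\\
-e\cdot a,&k=1,\\
r^{-2}\mathcal D(r^2\Pi),&k=2.
\end{cases}
\label{eq:G}
\end{equation}
The remainder is $-e\cdot a/|c|$ for $k=0$ and vanishes otherwise.

The only case left out is $a=\nabla\Pi$ with $X$ a similarity field and $\mathcal D(r^2\Pi)\equiv0$, as in uniform rotation. There $Z$ never increases, so the wall cannot heat the gas.

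At each time, $G$ has mean zero over $(x,e)\in\Omega_t\times S^{d-1}$. For $k=0$ this follows from $\int\operatorname{div}X\,dx=d|\Omega_t|/dt$, and for $k=1$ from oddness in $e$. For $k=2$ it follows by differentiating $\int r^2\Pi\,dx=0$, since $\operatorname{div}X$ is constant in space.

\subsection{Diffusion with correlated impacts}

Freeze the table at time $t$. Let $\Sigma_t$ be the set of pairs $(x,e)$ with $x\in\partial\Omega_t$ and $e\cdot N\le0$. Averages $\langle\cdot\rangle$ and norms on $\Sigma_t$ refer to the probability measure proportional to $|e\cdot N|\,dS\,de$. Each pair determines a chord with end point $x'$ and length $\ell$. Let $\bar\ell(t)=\langle\ell\rangle$, and let $\hat G$ be the integral of $G$ along the chord. Then $\langle\hat G\rangle=0$.

Let $\cT$ be the unitary operator of composition with the specular billiard map. Let $P$ be the orthogonal projection that averages over $e$ at fixed $x$ with the cosine law. The frozen rough billiard has transition operator
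\[
Q=\cT W,\qquad W=1-q+qP .
\]
We show below that $1-Q$ is invertible on functions of mean zero. Define
\begin{equation}
K(t)=\frac{\langle\hat G\,(1-Q)^{-1}\hat G\rangle-\frac12\langle\hat G^2\rangle}{\bar\ell},
\qquad D=\overline{r^{2k+1}K},\qquad \nu=\overline{(r\bar\ell\,)^{-1}} .
\label{eq:GK}
\end{equation}
The numerator of $K$ is the Abel sum of the Green--Kubo series $\frac12\langle\hat G^2\rangle+\sum_{j\ge1}\langle\hat G\,Q^j\hat G\rangle$. It contains the correlations at all lags.

\section{From stationary velocity to kinetic temperature}

\subsection{The limit law}

For a motion of class $k$ that starts at time $t_0$, we use the scaled variables
\begin{equation}
\eps=\rho^{1/(2k+2)},\qquad z=\eps\sqrt{2\max(Z,0)}=\eps r|v|+O(\eps),\qquad \tau=\frac\rho\eps\,(t-t_0).
\end{equation}
Let $z(\sigma)$, $\sigma\geq 0$, be the diffusion with generator
\begin{equation}
\mathcal H=\frac D\nu\,z^{-d}\partial_z\big(z^{d-2k}\partial_z\big)-\frac2{d+1}\,z\,\partial_z ,
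\label{eq:gen}
\end{equation}
instantaneously reflected at zero if it gets there. The substitution
\begin{equation}
Y=(z/z_*)^{2k+2},\qquad z_*^{2k+2}=\frac{(d+1)(k+1)D}{\nu},\qquad \kappa=\frac{d+1}{2k+2}
\end{equation}
turns $\mathcal H$ into $(2/\kappa)[Y\partial_Y^2+(\kappa-Y)\partial_Y]$. This is Feller's square-root diffusion \cite{Feller1951}, with invariant density proportional to $Y^{\kappa-1}e^{-Y}$. Since $1/z$ is integrable under that density, the clock
\begin{equation}
\tau(\sigma)=\int_0^\sigma\frac{d\sigma'}{\nu z(\sigma')}
\label{eq:clock}
\end{equation}
is finite and tends to infinity. We write $\sigma(\tau)$ for its inverse.

\begin{theorem}
Fix $q\in(0,1]$ and a motion of class $k$. Then $0<D<\infty$. Suppose that the initial values of $(t\bmod2\pi,\,x,\,\eps v)$ have a probability density bounded uniformly in $\rho$, and converge in law as $\rho\to0$. Start $z(\sigma)$ from the corresponding limit law of $z$. Then, as $\rho\to0$:

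(a) If $n$ is chosen uniformly with $\rho n\in[\sigma_1,\sigma_2]$, the values $(\rho n,\tau,z)$ at the $n$th impact converge in law to $(\sigma,\tau(\sigma),z(\sigma))$, with $\sigma$ uniform in $[\sigma_1,\sigma_2]$.

(b) If $\tau$ is chosen uniformly in $[\tau_1,\tau_2]$, the probability of an earlier collapse tends to zero, and $(\tau,\rho n,z)$ converges in law to $(\tau,\sigma(\tau),z(\sigma(\tau)))$. In the limit the wall phase is uniform and independent of this triple. Given the phase and the triple, $(x,e)$ is uniform on $\Omega_t\times S^{d-1}$.
\end{theorem}

The sampling windows are fixed but may be arbitrarily short.

\subsection{Three stationary states}

In physical time the limiting diffusion is positive recurrent. Its law therefore approaches the invariant density, which is proportional to
\[
z^{d-1}F_\infty(z),\qquad F_\infty(z)=\exp[-(z/z_*)^{2k+2}].
\]
At phase $t$, the stationary gas is thus uniform in space, and its density in velocity space is proportional to
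\begin{equation}
\exp\left[-\left(\frac{V}{V_*(t)}\right)^{2k+2}\right],\qquad
V_*(t)=\frac1{r(t)}\left[\frac{(d+1)(k+1)D}{\nu\,(1-\gamma)}\right]^{1/(2k+2)},
\label{eq:law}
\end{equation}
where $V=|v|$. Defining $k_BT$ as $m/d$ times the second moment of this law gives
\begin{equation}
k_BT_\infty(t)=\frac{mV_*(t)^2}{d}\;
\frac{\Gamma\big(\frac{d+2}{2k+2}\big)}{\Gamma\big(\frac d{2k+2}\big)} .
\label{eq:T}
\end{equation}
Equations \eqref{eq:law} and \eqref{eq:T} replace Eq.~\eqref{eq:old}. The product $T_\infty|\Omega_t|^{2/d}$ is constant over a cycle, as in adiabatic compression.

\subsection{Heating, cooling and the two clocks}

If $Y(0)$ has a finite mean, the generator gives
\begin{equation}
\mathbb E\,Y(\sigma)=\kappa+\big(\mathbb E\,Y(0)-\kappa\big)e^{-2\sigma/\kappa}.
\label{eq:relax}
\end{equation}
A linear relaxation law in collision number does exist, then, and it covers both heating and cooling. It governs the moment of order $2k+2$ of $rV$, which is the second moment only for a deforming wall. Equation \eqref{eq:clock} converts collision number into physical time throughout the transient, and shows that relaxation takes a time of order $\eps/\rho$. The three cases are as follows.
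\begin{center}
\begin{tabular}{lcccc}
\hline
motion & velocity density & $T_\infty$ & relaxation time & rate per impact ($d=2$)\\
\hline
deforming & $e^{-(V/V_*)^2}$ & $\rho^{-1}$ & $\rho^{-1/2}$ & $4\rho/3$\\
rocking & $e^{-(V/V_*)^4}$ & $\rho^{-1/2}$ & $\rho^{-3/4}$ & $8\rho/3$\\
shaking, breathing & $e^{-(V/V_*)^6}$ & $\rho^{-1/3}$ & $\rho^{-5/6}$ & $4\rho$\\
\hline
\end{tabular}
\end{center}

\section{The frozen billiard}
\label{sec:frozen}

The proof uses perturbed test functions \cite{PSV1977}. Exact correctors need not be smooth, because a table may have tangent rays. In the spirit of Kipnis and Varadhan \cite{KV1986}, we use approximate correctors whose errors are controlled by the dissipation of an $L^2$ norm. This section constructs them.

\subsection{Loss of memory at a rough wall}

Call a chord \emph{regular} if it is transversal to the wall at both ends. Regular chords form an open set. By Sard's theorem, almost every direction from any wall point gives one. Compactness then provides a smooth function $\vartheta(t,x,e)\ge0$, compactly supported in the regular chords and invariant under chord reversal, with $P\vartheta>0$ everywhere. For a function $y$ on the wall, put
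\begin{equation}
\Delta y=2P\big[\vartheta\,(y(x)-y(x'))\big].
\end{equation}

\begin{lemma}\label{lem:gap}
On functions of mean zero, $\Delta$ has a bounded inverse that preserves smoothness, including smoothness in $t$. Moreover, for $y$ on the wall and $w$ on $\Sigma_t$, both of mean zero,
\begin{equation}
\|y\|\le C\|y-\cT y\|,\qquad \|w\|\le \frac Cq\,\|(1-Q)w\|,
\label{eq:gap}
\end{equation}
with $C$ independent of $t$ and $q$. The operator $1-Q$ is invertible on functions of mean zero.
\end{lemma}

\begin{proof}
The operator $\Delta$ is multiplication by $2P\vartheta>0$ minus an integral operator with a smooth symmetric kernel. It is therefore self-adjoint and Fredholm, and $\Delta y$ smooth implies $y$ smooth. By reversal symmetry,
\[
\langle y\,\Delta y\rangle=\langle\vartheta\,(y(x)-y(x'))^2\rangle .
\]
Every wall point has a neighbourhood joined to one common point by chords with $\vartheta>0$. Hence a null vector of $\Delta$ is locally constant, and so constant. Since $\Delta$ depends smoothly on $t$, its inverse does too and is uniformly bounded. The first inequality follows.

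For the second, unitarity of $\cT$ gives
\begin{equation}
\|w\|^2-\|Qw\|^2=q(2-q)\|(1-P)w\|^2 .
\label{eq:loss}
\end{equation}
With $u=(1-Q)w$, this implies $q\|(1-P)w\|^2\le2\|w\|\|u\|$. Also $\|Pw-\cT Pw\|=\|(1-Q)Pw\|\le\|u\|+2\|(1-P)w\|$. The first inequality now gives $\|w\|\le C(\|u\|+\sqrt{\|w\|\|u\|/q})$, which proves the second. Finally, a contraction and its adjoint have the same fixed vectors. The closed range of $1-Q$ is therefore the whole mean-zero space.
\end{proof}

\subsection{Smooth correctors}

For $\psi(t,x,e)$, let $\psi^+$ be its value on $\Sigma_t$, and let $\psi^-$ be its value at the mirror-image incoming direction. A \emph{source} is a pair $s=(u,b)$, with $u$ defined in the bulk and $b$ on $\Sigma_t$. From now on $de$, and $dt$ over one period, are normalised to total mass one. Define
\[
\cL_0\psi=(e\cdot\nabla\psi,\;W\psi^+-\psi^-),\qquad
[s]=\int u\,dx\,de+\int b\,|e\cdot N|\,dS\,de .
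\]
The divergence theorem gives $[\cL_0\psi]=0$.

\begin{lemma}\label{lem:corr}
If $s$ is smooth and $[s]=0$ for each $t$, there are smooth $\psi$ and $b'$ with
\[
\cL_0\psi=s+(0,b'),\qquad Pb'=0 .
\]
The pair $(\psi,b')$ can be chosen linearly in $s$, preserving smooth dependence on parameters. For a given $s$, one can also make $\overline{\|b'\|^2}$ arbitrarily small.
\end{lemma}

\begin{proof}
Extend the bulk part $u$ smoothly, with compact support in $x\in\mathbb R^d$. The function $\int_{-\infty}^0u(x+le,e)\,dl$ solves the bulk equation and leaves a smooth boundary residual of mean zero.

Let $w$ be smooth and compactly supported in the regular chords. Extending it as a constant along each chord gives a smooth function $\tilde w$, with
\[
\cL_0\tilde w=(0,\;Ww-\cT^{-1}w)=(0,\;-\cT^{-1}(1-Q)w).
\]
For $w=\vartheta\,(y(x)-y(x'))$, reversal symmetry shows that $P(Ww-\cT^{-1}w)=\Delta y$. By Lemma~\ref{lem:gap}, such a term cancels the $P$-projection of any smooth mean-zero residual. It increases the norm of the residual by at most a fixed factor. This proves the first two claims.

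To make $b'$ small, approximate $(1-Q)^{-1}\cT b'$ in $L^2$, jointly in $(t,x,e)$, by a smooth $w$ compactly supported in the regular chords. Adding $\tilde w$ leaves a small smooth residual of mean zero. Remove its $P$-projection as before.
\end{proof}

Applied to $s=(-G,0)$, the lemma gives smooth functions $\chi_i$, $b_i$ with
\begin{equation}
\cL_0\chi_i=(-G,b_i),\qquad Pb_i=0,\qquad \overline{\|b_i\|^2}\to0 .
\label{eq:chi}
\end{equation}
Integration along a chord gives $(1-Q)\chi_i^+=\hat G-\cT b_i$, and shows that the chord integral of $\chi_iG$ is $\chi_i^+\hat G-\frac12\hat G^2$. A phase-space average is the mean chord integral divided by $\bar\ell$. Lemma~\ref{lem:gap} therefore yields
\begin{equation}
D_i:=\int r^{2k+1-d}\,\chi_iG\,dt\,dx\,de\longrightarrow D .
\label{eq:Di}
\end{equation}

\subsection{Why there is no fourth class}

\begin{lemma}\label{lem:pos}
In each of the three classes, $0<D<\infty$.
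\end{lemma}

\begin{proof}
Finiteness follows from Lemma~\ref{lem:gap}. With $w=(1-Q)^{-1}\hat G$, Eqs.~\eqref{eq:GK} and \eqref{eq:loss} give
\begin{equation}
\bar\ell K=\tfrac12\big(\|w\|^2-\|Qw\|^2\big)=\tfrac12q(2-q)\|(1-P)w\|^2\ge0 .
\label{eq:pos}
\end{equation}
Suppose that $K(t)=0$. Then $w=y(x)$, and $\hat G=y(x)-y(x')$ almost everywhere. For $k=0,2$, $\hat G$ is even under chord reversal, so it vanishes on all regular chords.

Near a point of contact with an enclosing sphere, the wall contains a strictly convex cap. Any two points of this cap are joined by a regular chord.

\emph{Case $k=0$.} Put $U'=U-(\dot r/r)x$. Then $\hat G=-e\cdot(U'(x')-U'(x))$, which vanishes on regular chords. A simplex is infinitesimally rigid. After subtracting a rigid-motion field, we may therefore assume that $U'$ vanishes at $d+1$ affinely independent points of the cap. It then vanishes on the whole cap.

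Let $O$ be the interior of the zero set of $U'$. If one end of a regular chord lies in $O$, all points near the other end see $O$ through an open set of directions, so that end lies in $O$ too. By Eq.~\eqref{eq:gap}, the indicator of $O$ equals one almost everywhere. Thus $U$ is the restriction of a similarity field.

\emph{Case $k=1$.} The circulation of the affine field $a$ vanishes around every triangle with vertices in the cap. These triangles span all bivectors, so $a$ is a gradient.

\emph{Case $k=2$.} Here $G$ is a polynomial in $x$ of degree at most two. Shrinking the chords shows that it vanishes on the cap. A quadratic with zero end values and zero integral on a segment vanishes on that segment. The chords of the cap fill an open set, so $G(t,\cdot)\equiv0$.

By the definition of the class, the respective conclusion fails on a non-empty open set of times. Hence $D>0$.
\end{proof}

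\section{Injection--loss balance without decorrelation}
\label{sec:proof}

We now prove the convergence statements. Throughout, $\delta=\sqrt\rho=\eps^{k+1}$.

\subsection{An exact balance equation}

Free flight, with generator $\mathcal A$, preserves
\[
d\mu=(\eps|c|)^{d-1}\,d(\eps|c|)\,dt\,dx\,de .
\]
Put $d\pi=\eps|c|\,d\mu$, and let $d\omega$ be $\eps$ times the flux of $\mu$ through the wall. For $z$ in a compact subset of $(0,\infty)$ and $\eps$ small, $(t,x,e,z)$ are coordinates, and
\begin{gather*}
d\pi=J\,dz\,dt\,dx\,de,\qquad d\omega=J\,|e\cdot N|\,dz\,dt\,dS\,de,\\
J=r^{-d-1}z\,(z^2-2\eps^2r^2\Pi)^{(d-1)/2}.
\end{gather*}
By Eq.~\eqref{eq:G}, the generator per unit relative path length is
\begin{equation}
\cV=\mathcal A/|c|=e\cdot\nabla+\eps B+\delta g\,\partial_z .
\end{equation}
Here $B$ differentiates only in $(t,x,e)$, and all coefficients are smooth up to $\eps=0$. With a subscript $0$ for the values at $\eps=0$,
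\begin{equation}
J_0=z^dr^{-d-1},\qquad g_0=r^{k+1}z^{-k}G,\qquad
B_0\psi=\frac rz\,\partial_t\psi\quad\text{for }\psi=\psi(t,z).
\label{eq:lead}
\end{equation}

Fix $\lambda>0$ and $\beta\ge2$. Define the discounted occupation density $f$ by
\begin{equation}
\int f\varphi\,d\mu=\mathbb E\int_0^\infty e^{-\lambda\tau}\gamma^{\beta n(\tau)}\,\varphi(\text{state at }\tau)\,d\tau ,
\label{eq:f}
\end{equation}
where the weight is zero after a collapse. Let $f^{\rm in}\le C_0$ be the initial density with respect to $\mu$. Let $I$ multiply the normal component of $c$ by $\gamma$, which multiplies $\omega$ by $\gamma^2$. Along flights and at the wall, respectively,
\begin{equation}
\lambda f+\frac\eps\rho\,\mathcal Af=f^{\rm in},\qquad
f^+=\gamma^{\beta-2}Wh,\qquad h:=f^-\circ I^{-1}.
\label{eq:kin}
\end{equation}
The trace $f^+$ records the impacts:
\begin{equation}
\int f^+\varphi\,d\omega=\rho\,\mathbb E\sum_{n\ge1}e^{-\lambda\tau_n}\gamma^{\beta n}\,\varphi(\text{state after impact }n).
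\label{eq:trace}
\end{equation}

The discount compensates the contraction of phase volume, and this gives three bounds. First, induction on the number of impacts in Eq.~\eqref{eq:kin} gives $0\le f,h\le C_0/\lambda$. Second, Eqs.~\eqref{eq:f} and \eqref{eq:trace} give $\int f\,d\mu\le1/\lambda$ and $\int h\,d\omega\le\rho/(1-\gamma^\beta)\le1$. Third, multiplying Eq.~\eqref{eq:kin} by $2f$ and integrating along flights gives
\[
\|f^-\|_\omega^2-\|f^+\|_\omega^2\le2\rho\,C_0/\lambda ,
\]
where the norms are those of $L^2(\omega)$. Now $\|h\|_\omega\le\|f^-\|_\omega$ and $\|f^+\|_\omega^2\le\|h\|_\omega^2-q\|(1-P)h\|_\omega^2$. Therefore
\begin{equation}
\|(1-P)h\|_\omega\le C\delta .
\label{eq:iso}
\end{equation}
This is a form of the Darroz\`es--Guiraud boundary inequality \cite{DG1966}.

Testing Eq.~\eqref{eq:kin} against a smooth, compactly supported $\psi$ gives the exact balance
\begin{equation}
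\rho\int(\lambda f-f^{\rm in})\psi\,d\mu=\int f\,\cV\psi\,d\pi
+\int h\left(\gamma^{\beta-2}W\psi^+-\gamma^{-2}\psi^-\circ I^{-1}\right)d\omega .
\label{eq:weak}
\end{equation}

\subsection{Averaging over the table and the wall phase}

Call a function or source \emph{admissible} if it is smooth in all variables, including $\eps\ge0$, and its support in $z$ lies in a fixed compact subset of $(0,\infty)$. For such objects, $O(\eps^j)$ means $\eps^j$ times an admissible one. For $s=(u,b)$, define
\begin{gather*}
\Lambda(s)=\int fu\,d\pi+\int hb\,d\omega,\qquad
\cL\psi=(\cV\psi,\;W\psi^+-\psi^-),\\
(Ms)(z)=\int uJ\,dt\,dx\,de+\int bJ\,|e\cdot N|\,dt\,dS\,de .
\end{gather*}
The functional $\Lambda$ stays bounded on each admissible source. Equations \eqref{eq:weak} and \eqref{eq:iso} give, for admissible $\psi$ and $b$,
\begin{equation}
\Lambda(\cL\psi)=O(\delta^2),\qquad
|\Lambda(0,b)|\le C\delta\|b\|_\omega\quad\text{if }Pb=0 .
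\label{eq:rules}
\end{equation}
When $Pb=0$ we also have $M(0,b)=0$. Since $\cV$ preserves $\pi$, the divergence theorem gives
\begin{equation}
M\cL\psi=\delta\,\partial_z\!\int\psi\,gJ\,dt\,dx\,de,\qquad \int gJ\,dt\,dx\,de=0 .
\label{eq:div}
\end{equation}
To obtain the first identity, apply it to $\phi(z)\psi$. For the second, apply it to a compactly supported $\phi(z)$ that is constant near zero. As in \cite{CD2009}, invariance of the phase volume will spare us a direct calculation of the drift.

We need one solvability statement. Let $s_0$ be admissible and independent of $\eps$, with $M_0s_0=0$. This condition says that $\partial_t\psi_0=zr^{-d-1}[s_0]$ has a periodic solution $\psi_0(t,z)$. By Eq.~\eqref{eq:lead}, $[s_0-(B_0\psi_0,0)]=0$. Lemma~\ref{lem:corr} then supplies admissible $\psi_1$ and $b$, with $Pb=0$, such that
\begin{equation}
\cL(\eps^{-1}\psi_0+\psi_1)=s_0+(0,b)+\eps^k(g_0\partial_z\psi_0,0)+O(\eps).
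\label{eq:solve}
\end{equation}

Pass to a sequence $\rho\to0$ along which the bounded functions $f$ and $h$ converge weak-$*$.

\begin{lemma}\label{lem:avg}
The limits of $f$ and $h$ are one and the same function $F(z)$. Furthermore, if $s=O(\eps)$ and $Ms=\delta\,m(z)+O(\eps\delta)$, then
\[
\delta^{-1}\Lambda(s)\longrightarrow\int Fm\,dz .
\]
\end{lemma}

\begin{proof}
If $[s_0]=0$, Lemma~\ref{lem:corr} gives $s_0=\cL\psi-(0,b)+O(\eps)$ with $Pb=0$. Hence $\Lambda(s_0)\to0$ by Eq.~\eqref{eq:rules}. This applies to $(g_0\partial_z\psi_0,0)$, because $G$ has mean zero at each time. Equation \eqref{eq:solve}, with $\delta^2/\eps\to0$, then gives $\Lambda(s_0)\to0$ whenever $M_0s_0=0$.

Every source has the same value of $M_0$ as one of the form $(u(z),0)$. Consequently $\Lambda(s_0)\to\int F\,M_0s_0\,dz$ for all $s_0$, where $F$ is the average of the limit of $f$ at fixed $z$. This proves the first assertion.

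For the second, we use downward induction on the exponent $j$ in $s=O(\eps^j)$. If $j=k+1$, apply the first assertion to $s/\delta$. If $1\le j\le k$, write $s=\eps^js_0+O(\eps^{j+1})$. The hypothesis on $Ms$ forces $M_0s_0=0$. Take $\psi_0,\psi_1,b$ from Eq.~\eqref{eq:solve}, and set
\[
\psi=\eps^{j-1}\psi_0+\eps^j\psi_1,\qquad s'=s-\cL\psi+\eps^j(0,b).
\]
Since $k\ge1$ in this step, $s'=O(\eps^{j+1})$. Equation \eqref{eq:rules} gives $\Lambda(s')=\Lambda(s)+O(\eps\delta)$. At $\eps=0$ the function $\psi$ depends only on $(t,z)$, while $\int g_0\,dx\,de=0$. So Eq.~\eqref{eq:div} gives $Ms'=Ms+O(\eps\delta)$. The claim for $s$ follows from the claim for $s'$.
\end{proof}

\subsection{The injection and loss terms}

Let $\phi(z)$ be smooth, constant near zero and zero for large $z$. Put $\psi=\phi$ in Eq.~\eqref{eq:weak} and divide by $\rho$. The left side tends to $\lambda\int F\phi\,z^{d-1}dz-\mathbb E\,\phi(z(0))$.

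The bulk term is $\delta^{-1}\Lambda(g\phi',0)$ and describes the injection. To evaluate it, use Eq.~\eqref{eq:chi} and put
\[
\Theta=r^{k+1}z^{-k}\phi',\qquad
s=(g\phi',0)+\cL(\Theta\chi_i)-(0,\Theta b_i).
\]
The terms of order one cancel, so $s=O(\eps)$. Equations \eqref{eq:div}, \eqref{eq:lead} and \eqref{eq:Di} give
\[
Ms=\delta\,D_i\,(z^{d-2k}\phi')'+O(\eps\delta).
\]
By Lemma~\ref{lem:avg} and Eq.~\eqref{eq:rules},
\[
\limsup_{\rho\to0}\left|\delta^{-1}\Lambda(g\phi',0)-D_i\int F\,(z^{d-2k}\phi')'\,dz\right|
\le C\Big(\overline{\|b_i\|^2}\Big)^{1/2},
\]
with $C$ independent of $i$. Letting $i\to\infty$ shows that the bulk term tends to $D\int F(z^{d-2k}\phi')'dz$.

The wall term describes the loss. Uniformly,
\[
\gamma^{\beta-2}\phi-\gamma^{-2}\phi\circ I^{-1}=-\rho\left[\beta\phi+(e\cdot N)^2z\phi'\right]+o(\rho).
\]
The cosine average of $(e\cdot N)^2$ is $2/(d+1)$. Since $\int_{\Sigma_t}|e\cdot N|\,dS\,de=r^d/\bar\ell$, the limiting $z$-marginal of $\omega$ is $\nu z^d\,dz$. Because $f$ and $h$ are bounded, the region $z<z_0$ contributes only $O(z_0^d)+o(1)$ to this term and to the left side. No further information about slow particles is needed. Collecting terms,
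\begin{equation}
\int_0^\infty F\,\big[\lambda\phi+\nu z(\beta\phi-\mathcal H\phi)\big]\,z^{d-1}dz=\mathbb E\,\phi(z(0)),
\qquad \int_0^\infty F\,(1+z)\,z^{d-1}dz<\infty .
\label{eq:limit}
\end{equation}
The last bound follows from the bounds on $\int f\,d\mu$ and $\int h\,d\omega$.

\subsection{Identification of the limit}

By It\^o's formula, Eq.~\eqref{eq:limit} also holds when $Fz^{d-1}dz$ is replaced by the measure
\begin{equation}
\varphi\longmapsto\mathbb E\int_0^\infty e^{-\lambda\tau-\beta\sigma(\tau)}\varphi\big(z(\sigma(\tau))\big)\,d\tau .
\label{eq:occ}
\end{equation}
This measure has no atom at zero, and its first moment is at most $1/(\beta\nu)$. We show that the two solutions agree.

Their difference solves a non-degenerate ordinary differential equation on $(0,\infty)$. It therefore has the form $Hz^{d-1}dz$ with $H$ smooth. Put $w=H/F_\infty$ and $\Phi=Dz^{d-2k}F_\infty w'$. Since test functions may equal one near zero, Eq.~\eqref{eq:limit} says that
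\[
\Phi(z)=\int_0^z(\lambda+\beta\nu\zeta)\,\zeta^{d-1}F_\infty(\zeta)\,w(\zeta)\,d\zeta .
\]
Thus $(\Phi w)'\ge0$, with strict inequality where $w\ne0$. If $\Phi w$ were negative somewhere, it would be negative on an interval $(0,z_0)$. There $w$ would have a fixed sign, and the integral would give $\Phi$ the same sign, a contradiction.

So if $H\not\equiv0$, we may assume that $w>0$ and $\Phi\ge\Phi_1>0$ for large $z$. On $[z-z^{-2k-1},z]$ the values of $F_\infty$ are comparable. Integrating $w'$ over this interval gives $H(z)\ge C^{-1}z^{-d-1}$. This contradicts $\int|H|z^d\,dz<\infty$. Hence $F z^{d-1}dz$ is the measure \eqref{eq:occ}, and the limit does not depend on the subsequence.

For every continuous $\varphi\ge0$ with compact support in $z>0$, we have now identified the limits of Eqs.~\eqref{eq:f} and \eqref{eq:trace}. In the second case we use $f^+=\gamma^{\beta-2}Wh\rightharpoonup F$ and $d\sigma=\nu z\,d\tau$. These expressions are Laplace transforms in $(\tau,-n\ln\gamma)$, and they converge for all $\lambda>0$ and $\beta\ge2$.

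By the extended continuity theorem, positive measures whose Laplace transforms converge on such a quadrant converge vaguely, and the limit has the limiting transform \cite[XIII.1]{Feller1971}. The one-variable proof applies unchanged. Restrict the measures to a sampling window and divide by its length. The limit has mass one, which is the largest possible value. No probability is therefore lost to collapse or to infinity, and the convergence is in law. The uniformity in (b) holds because $F$ depends only on $z$ and $\mu$ tends to $z^{d-1}dz\,dt\,(dx/r^d)\,de$. This completes the proof of the theorem.

\section{The vibrating oval and the shaken disc}

Both examples reduce to one calculation in the unit disc, with $q=1$. A chord leaving the polar angle $\theta$ at an angle $\alpha$ to the tangent ends at $\theta+2\alpha$. The cosine law is $\frac12\sin\alpha\,d\alpha$ on $(0,\pi)$. Consider
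\begin{equation}
\hat G=\sin\alpha\,\big[y(\theta)+y(\theta+2\alpha)\big],\qquad y=\cos p\theta,\quad p\geq 1 .
\label{eq:mode}
\end{equation}
Elementary integrals give
\[
P\cT y=-\frac{y}{4p^2-1},\qquad P\hat G=c_p\,y,\qquad
\langle\hat G^2\rangle=\frac23+\frac6{(4p^2-1)(4p^2-9)},
\]
where $c_1=\pi/8$ and $c_p=\pi/4$ for $p\ge2$. The equation $w=\hat G+\cT Pw$ then yields $Pw=c_p(1-1/4p^2)\,y$. By reversal symmetry, $\langle\hat G\,\cT Pw\rangle=\langle P\hat G\,Pw\rangle$. Therefore
\begin{equation}
\bar\ell K=\frac12\left[\frac23+\frac6{(4p^2-1)(4p^2-9)}+c_p^2\Big(1-\frac1{4p^2}\Big)\right].
\label{eq:disc}
\end{equation}

\subsection{The oval}

Take the boundary of \cite{Leonel2026},
\[
R(\theta,t)=1+\epsilon_s(1+\eta\cos t)\cos p\theta,\qquad p\ge2,
\]
with radial wall velocity and $A=\epsilon_s\eta$. Let $\epsilon_s\to0$ at fixed $\eta$. Then $\hat G/A$ tends in $L^2$ to $\sin t$ times the function \eqref{eq:mode}, and $Q$ tends strongly to the operator of the disc. The constants in Lemma~\ref{lem:gap} are uniform over this compact family of tables, so $K/A^2$ converges as well. Equations \eqref{eq:T} and \eqref{eq:disc} give a Maxwellian with
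\begin{equation}
k_BT_\infty=\frac{mA^2}{4(1-\gamma)}\,\big[C_p+o(1)\big],\qquad
C_p=1+\frac9{(4p^2-1)(4p^2-9)}+\frac{3\pi^2}{32}\Big(1-\frac1{4p^2}\Big).
\end{equation}
Thus $C_2\approx1.95$ and $C_3\approx1.91$, whereas Eq.~\eqref{eq:old} corresponds to $C_p=1$.

Sampling at impacts, as in \cite{Leonel2026}, weights the law by $V$ and multiplies the second moment by a further factor $3/2$. The decorrelated estimate has the correct exponent for this motion, but it falls short of that moment for the diffusely reflecting oval by a factor close to three.

\subsection{The disc}

Now displace a rigid disc of radius $R$ by a periodic amount $\xi(t)$ along one axis. If $x_1$ is measured from its centre, then $\Pi=\ddot\xi\,x_1$ and $G=\dddot\xi\,x_1$. Hence $\hat G$ is $R^2\dddot\xi$ times the function \eqref{eq:mode} with $p=1$. The stationary velocity density is proportional to $\exp[-(V/V_*)^6]$, with
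\begin{equation}
V_*^6=\Big(\frac65+\frac{27\pi^2}{512}\Big)\frac{R^4\,\overline{\dddot\xi^{\,2}}}{1-\gamma},\qquad
k_BT_\infty=\frac{m V_*^2}{2}\,\frac{\Gamma(2/3)}{\Gamma(1/3)} .
\end{equation}
Here the temperature depends on the size of the container and on the third derivative of its displacement. A formula of the type \eqref{eq:old} overestimates it by a factor of order $(1-\gamma)^{-2/3}$.

\section{How far does thermalisation go?}

\subsection{The scope of the limit}

Reference \cite{Leonel2026} distinguishes a stationary energy, a stationary distribution and canonical statistics. In the limit considered here, all three classes have a stationary distribution at each phase, and it is Maxwellian exactly when $k=0$. Fluctuating injection and weak inelastic loss therefore do not by themselves produce canonical statistics. Even the Maxwellian gas is a driven state, with a steady flow of energy through it.

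The theorem has definite limits. It takes $\rho\to0$ first and then approaches stationarity, so it does not describe infinite times at fixed $\gamma$. The initial speeds must be spread on the scale $1/\eps$, although they may be much hotter or colder than the final state. Convergence is in law, and $T_\infty$ is the temperature of the limiting law. We have not proved convergence of unbounded moments or a rate of convergence. Finally, the perfectly smooth wall, $q=0$, is not covered.

\subsection{The role of chaos}

The dynamics of the smooth table affects the prefactor as $q\to0$. At fixed $t$, let $E$ be the orthogonal projection onto $\cT$-invariant functions, and let $w=(1-Q)^{-1}\hat G$. Applying $E$ to
\[
(1-\cT)w+q\cT(1-P)w=\hat G
\]
gives $qE(1-P)w=E\hat G$. Equation \eqref{eq:pos} then implies
\begin{equation}
\bar\ell K\ge\frac{2-q}{2q}\,\|E\hat G\|^2 .
\end{equation}

Conversely, if $E\hat G=0$, we can write $\hat G=(1-\cT)u+u'$, with $u$ of mean zero and $\|u'\|$ arbitrarily small. Since $(1-\cT)u=(1-Q)u-q\cT(1-P)u$, Lemma~\ref{lem:gap} gives $\|w\|\le C\|u\|+C\|u'\|/q$. Equation \eqref{eq:pos} then shows that $qK\to0$.

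Thus $qK\to0$ if and only if $E\hat G=0$, which holds for every ergodic table. If instead $E\hat G\ne0$ on a set of times of positive measure, the temperature grows like $q^{-1/(k+1)}$ as the wall becomes smooth. At fixed roughness, the exponent of $1-\gamma$ is the same for chaotic and regular tables.

\section{Outlook and concluding remarks}

A rough container in a deterministic periodic motion needs neither a random phase nor independent impacts to bring a gas to a stationary state. For weak inelasticity, that state is
\[
f_\infty(v)\propto\exp\big[-(V/V_*)^{2k+2}\big],\qquad
T_\infty\propto(1-\gamma)^{-1/(k+1)},\qquad k=0,1,2 .
\]
The kinematics of the wall determines $k$. The frozen billiard determines the prefactor through Eq.~\eqref{eq:GK}. One square-root diffusion, with the time change \eqref{eq:clock}, describes the approach to stationarity in both clocks.

Two extensions seem natural. One is the crossover between the classes when a shaken container also deforms slightly. The other is the inclusion of collisions between particles, which should restore a Maxwellian shape and compete with the quartic and sextic laws found here.

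\end{document}
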